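\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsthm}

\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[Isometries on groups of invertible elements]
{Linear left inverses and extensions of isometries on groups of
invertible elements in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every isometry, surjective or not, from an open subgroup
of the invertible group of a unital complex Banach algebra into an
arbitrary Banach space has, up to translation, a real-linear left
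inverse of norm at most $2$ on the closed span of its range. We
determine the best bound for each group. It equals $1$ for
$C^*$-algebras and takes every value in $[1,2]$ for semisimple
commutative algebras, so the constant $2$ is optimal. For real Banach
algebras the same bound holds if the subgroup contains $-1$, and
otherwise a bounded left inverse need not exist. For every open
subgroup, over either field, an isometry whose range is somewhere dense
extends to a surjective real-linear isometry up to translation, even if
it is defined only on an arbitrarily thin spherical shell of the
subgroup. This contains the extension theorem of Hatori.
\end{abstract}

\maketitle

\section{Introduction}
How much of the linear structure of a Banach algebra is recorded by the
distances between its invertible elements? Hatori
\cite[Theorem 3.2]{h} (see also \cite{h2011}) proved that if $A$ and
$B$ are unital complex Banach algebras and $T$ is an isometry from an
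open subgroup of $A^{-1}$ \emph{onto} an open subgroup of $B^{-1}$,
then $T$ is the restriction of a surjective real-linear isometry
followed by translation by an element of the radical of $B$. Peralta
\cite{p} extended this to complex Jordan--Banach algebras. The
isometries have been described explicitly for semisimple commutative
algebras \cite{h2009} and for $C^*$-algebras \cite{hw}. In all these
results the range is again an open set of invertible elements. In this
paper we ask what remains true when nothing is assumed about the range.

For isometries defined on a whole Banach space the answer is a theorem
of Figiel \cite{f}: if $T:X\to Y$ is an isometry with $T(0)=0$, there
is a linear map $F$ of norm one from the closed span of $T(X)$ onto $X$
such that $F\circ T$ is the identity. Local forms for some special
spaces are due to Dutrieux and Lancien \cite{dl}. Figiel's argument
uses entire lines in a dense set of directions, and an invertible group
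need not supply them. In Section \ref{left} we show that a linear left
inverse $F$ nevertheless exists for every isometry on an open subgroup
$\mfA$ of $A^{-1}$, provided that $-e_A\in\mfA$; this condition is
automatic for complex algebras. The norm of $F$ may exceed one. We
identify the best bound $\kappa(\mfA)$ in terms of the functionals
which attain their norms on $\mfA$, and prove that
\[
1\le\kappa(\mfA)\le2
\]
(Theorem \ref{main}). Every value in this interval occurs, and there is
an isometry with $\|F\|=2$ (Example \ref{wiener}). For real algebras
the condition $-e_A\in\mfA$ cannot be omitted (Example \ref{quadrant}).

In Section \ref{lin} we return to linear extensions. We allow real or
complex scalars, any open subgroup $\mfA$ and any target space. We show
that an isometry defined on a shell $\{a\in\mfA:r<\|a\|<R\}$ either has
nowhere dense range or extends to a surjective affine isometry (Theorem
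\ref{shell}). As in \cite{p}, we use the theorem of Mankiewicz
\cite{m}: \emph{an isometry from a non-empty connected open subset of a
real normed space onto an open subset of another extends to a
surjective affine isometry between the spaces}. A main step is to show
that for Banach spaces it suffices there that the range be somewhere
dense. Hatori's theorem follows, for real as well as complex algebras
(Corollary \ref{real}). In Section \ref{hom} we apply both theorems to
isometric group homomorphisms.

Unless the field is specified, a Banach algebra $A$ may be real or
complex. Its unit $e_A$ is assumed to have norm one. We write $A^{-1}$
for the invertible group, $A^{-1}_e$ for its principal component and
$\rad(A)$ for the Jacobson radical. Banach spaces are regarded as real,
and linear maps, affine maps, functionals and spans are taken over
$\R$. An isometry is any distance preserving map. A set is
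\emph{somewhere dense} if its closure has an interior point. The open
ball with centre $a$ and radius $r$ is $\Ball(a,r)$. An open subgroup
$\mfA$ of $A^{-1}$ is a union of cosets of $A_e^{-1}$. Hence it
contains $\Ball(te_A,t)$ for all $t>0$, is invariant under
multiplication by positive numbers, and satisfies $\mfA-\mfA=A$.

\section{Lemmata}
By a \emph{double cone} in a Banach space $X$ we mean a non-empty open
set $C\subset X\setminus\{0\}$ such that $tC=C$ for every real
$t\ne0$. An open subgroup of $A^{-1}$ containing $-e_A$ is a double
cone. For $x\in X$ put
\[
|x|_C=\sup\{f(x):f\in X^*,\ \|f\|=1,\
f(a)=\|a\|\text{ for some }a\in C\}.
\]
The set of these functionals is symmetric, so $|\cdot|_C$ is a
seminorm. We have $|x|_C\le\|x\|$, with equality for $x\in C$, and
\begin{equation}\label{support}
\|a+x\|\ge\|a\|-|x|_C\qquad(a\in C,\ x\in X).
\end{equation}

\begin{lemma}\label{semi}
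Let $C$ be a double cone in $X$.
\begin{enumerate}
\item If a seminorm $p$ on $X$ agrees with the norm on $C$, then
$|x|_C\le p(x)$ for every $x\in X$.
\item If $\Ball(e,1)\subset C$ for some unit vector $e$, then
$\|x\|\le2|x|_C$ for every $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\in C$, $\|f\|=1$ and $f(a)=\|a\|$. For small $t>0$ we have
$a+tx\in C$, and so
\[
tf(x)\le\|a+tx\|-\|a\|=p(a+tx)-p(a)\le tp(x).
\]

(2) The set $C$ contains $\Ball(se,s)$ for every $s>0$. Let $r>|x|_C$
and $t>\|x\|$. Then $te\mp x\in C$, so
\[
\|(t+r)e-(re\pm x)\|=\|te\mp x\|=|te\mp x|_C<t+r.
\]
Thus both $re+x$ and $re-x$ belong to $C$, and
\[
2\|x\|\le\|re+x\|+\|re-x\|=|re+x|_C+|re-x|_C\le2r+2|x|_C.
\]
Let $r$ decrease to $|x|_C$.
\end{proof}

The use of points of differentiability of the norm in the next proof is
the idea of Figiel \cite{f}.

\begin{lemma}\label{fig}
Let $T$ be an isometry from a double cone $C\subset X$ into a Banach
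space $Y$. If $a_1,\dots,a_m\in C$ and $t_1,\dots,t_m$ are real numbers
with $\sum t_j=0$, then
\[
\Bigl|\sum t_ja_j\Bigr|_C\le\Bigl\|\sum t_jT(a_j)\Bigr\|.
\]
\end{lemma}
\begin{proof}
Let $p(x)$ be the infimum of $\|\sum t_jT(a_j)\|$ over all finite
representations $x=\sum t_ja_j$ with $a_j\in C$ and $\sum t_j=0$. If
$a$ is a large multiple of an element of $C$, then $x=(a+x)-a$ is such
a representation. Hence $p$ is a seminorm on $X$ with $p(x)\le\|x\|$.
By Lemma \ref{semi}(1) it suffices to prove that $p(x)\ge\|x\|$ for
$x\in C$.

Let $x=\sum t_ja_j\in C$ be a representation as above, and let $E$ be
the span of the $a_j$. Since $E$ is finite dimensional, its norm is
differentiable on a dense set. Take a point of differentiability
$h\in E\cap C$, with derivative $f\in E^*$. Then $\|f\|=1$ and
$f(h)=\|h\|$. For each positive integer $n$ choose $\psi_n\in Y^*$ of
norm one with $\psi_n(T(nh)-T(-nh))=2n\|h\|$. Comparing $T(a_j)$ with
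$T(nh)$ and with $T(-nh)$ gives
\[
\|nh\|-\|nh-a_j\|\le\psi_n\bigl(T(a_j)-T(-nh)\bigr)-n\|h\|
\le\|nh+a_j\|-\|nh\|.
\]
Both outer terms tend to $f(a_j)$. As $\sum t_j=0$, it follows that
\[
\Bigl\|\sum t_jT(a_j)\Bigr\|\ge
\lim_{n\to\infty}\psi_n\Bigl(\sum t_jT(a_j)\Bigr)
=f(x)\ge\|h\|-\|x-h\|.
\]
Since $h$ can be taken arbitrarily close to $x$, the proof is complete.
\end{proof}

Conversely, this estimate is exact in every direction, and four points
suffice to show it.

\begin{lemma}\label{four}
Let $C$ be a double cone in $X$, let $x\in X$, and let $h\in C$ be such
that $\pm h+x\in C$. Then there is an isometry $T$ from $C$ into the
real space $\ell^\infty(C\times C)$ with
\[
\|T(h+x)-T(h)+T(-h+x)-T(-h)\|\le2|x|_C.
\]
\end{lemma}
\begin{proof}
For a real function $\varphi$ on $X$ write
\[
\Lambda(\varphi)=\varphi(h+x)-\varphi(h)+\varphi(-h+x)-\varphi(-h).
\]
For $a,b\in C$ let $K_{a,b}$ be the convex set of $1$-Lipschitz
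functions $\varphi:X\to\R$ with $\varphi(a)-\varphi(b)=\|a-b\|$. We
first find $\varphi\in K_{a,b}$ with $\Lambda(\varphi)\le2|x|_C$.

The function $u(y)=\|y-b\|-\|b\|$ is $1$-Lipschitz and convex, and
$u(0)=0$. Hence $u(y)\le\|y\|$ and $u(h)+u(-h)\ge0$. Put
\[
\varphi(y)=\max\{u(v)-\|y-v\|:v\in\{a,h,-h\}\}.
\]
Then $\varphi$ is $1$-Lipschitz and $\varphi\le u$, with equality at
$a$, $h$ and $-h$. In particular
$\varphi(a)-\varphi(b)\ge u(a)-u(b)=\|a-b\|$, so $\varphi\in K_{a,b}$.

Choose $f\in X^*$ of norm one with $f(a)=\|a\|$, and let
$k\in\{h,-h\}$. In the maximum defining $\varphi(k+x)$, the terms with
$v=a$ and $v=-k$ satisfy
\begin{align*}
u(a)-\|a-k-x\|&\le\|a\|-f(a-k-x)\le f(k)+|x|_C,\\
u(-k)-\|2k+x\|&\le\|k\|-2\|k\|+|x|_C\le f(k)+|x|_C,
\end{align*}
where the second line uses \eqref{support}. The term with $v=k$ is
$\varphi(k)-\|x\|$. If for one of the two values of $k$ this last term
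is the maximum, then $\Lambda(\varphi)\le-\|x\|+\|x\|=0$. Otherwise
\[
\Lambda(\varphi)\le f(h)+f(-h)+2|x|_C-u(h)-u(-h)\le2|x|_C.
\]

Thus the interval $\Lambda(K_{a,b})$ contains a number not exceeding
$2|x|_C$. Since $K_{a,b}=-K_{b,a}$, it also contains a number not less
than $-2|x|_C$. So there is $\varphi_{a,b}\in K_{a,b}$ with
$|\Lambda(\varphi_{a,b})|\le2|x|_C$. Define
\[
T(y)=\bigl(\varphi_{a,b}(y)-\varphi_{a,b}(0)\bigr)_{(a,b)\in C\times C}.
\]
This map is $1$-Lipschitz, and the coordinate $(a,b)$ shows that
$\|T(a)-T(b)\|=\|a-b\|$. It satisfies the required inequality.
\end{proof}

The next lemma is a continuation principle. Note that the range of the
isometry is not assumed to be open.

\begin{lemma}\label{cont}
Let $D$ be an open subset of a Banach space $X$ and $T:D\to X$ an
isometry. Then the interior $V$ of $\{a\in D:T(a)=a\}$ is relatively
closed in $D$.
\end{lemma}
\begin{proof}
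For $h,z\in X$ put $\Delta(h,z)=\|h+z\|+\|h-z\|-2\|h\|$. We use two
observations.

First, let $\varphi$ be a real $1$-Lipschitz function on a set
containing $y$, $y\pm h$ and $y+z$, with
$\varphi(y+h)-\varphi(y-h)=2\|h\|$. Then
$\varphi(y\pm h)=\varphi(y)\pm\|h\|$, and therefore
\begin{equation}\label{pinch}
\|h\|-\|h-z\|\le\varphi(y+z)-\varphi(y)\le\|h+z\|-\|h\|.
\end{equation}
The two bounds differ by $\Delta(h,z)$.

Second, if $w\in X$ and $0<\|z\|\le\eta$, there is $h\in X$ with
\begin{equation}\label{choice}
\|h-w\|\le\eta,\qquad\Delta(h,z)\le4\|z\|^2/\eta.
\end{equation}
Indeed, let $N$ be the integer part of $\eta/\|z\|$, so that
$N\ge\eta/(2\|z\|)$. The sum $\sum_{k=1}^N\Delta(w+kz,z)$ telescopes
and is at most $2\|z\|$, so one of the points $h=w+kz$ will do. (A
related averaging of differences of the norm appears in
\cite[Section 4.3]{k}.)

Consider a point of $D\cap\overline V$. After conjugating $T$ by a
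translation and a dilation we may assume that this point is $0$ and
that $\Ball(0,2)\subset D$. Put $G(a)=T(a)-a$. We will show that $G$ is
a strict contraction near $0$.

\emph{Step 1.} We claim that
\begin{equation}\label{quad}
\|G(z)\|\le32\|z\|^2\qquad(\|z\|\le1/4).
\end{equation}
Let $y\in V$ with $\|y\|<1/4$, let $\|z\|\le1/4$, and suppose that
$d=G(y+z)\ne0$. Then $z\ne0$. Choose $h$ as in \eqref{choice} for
$w=d/\|d\|$ and $\eta=1/4$. Choose $\psi\in X^*$ of norm one with
\begin{equation}\label{psi}
\psi\bigl(T(y+h)-T(y-h)\bigr)=2\|h\|.
\end{equation}
Apply \eqref{pinch} to $\psi\circ T$ with $sh$ in place of $z$, where
$0<s<1$ is so small that $y+sh\in V$. This gives $\psi(h)=\|h\|$. So
\eqref{pinch} applies to $\psi$ as well as to $\psi\circ T$, and
\[
\psi(d)=\psi\bigl(T(y+z)-T(y)\bigr)-\psi(z)
\le\Delta(h,z)\le16\|z\|^2.
\]
On the other hand $\psi(w)\ge\|h\|-1/4\ge1/2$. Hence
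$\|G(y+z)\|\le32\|z\|^2$, which is also true if $d=0$. Letting $y\to0$
in $V$ proves \eqref{quad}.

\emph{Step 2.} Put $\rho=2^{-10}$ and $K=64/\rho$. We claim that
\begin{equation}\label{second}
\|G(y+z)+G(y-z)-2G(y)\|\le K\|z\|^2
\end{equation}
whenever $\|y\|\le\rho/2$ and $\|z\|\le\rho/8$. The vector on the left
is $d=T(y+z)+T(y-z)-2T(y)$, and we may assume $d\ne0$. Choose $h$ as in
\eqref{choice} for $w=\rho d/\|d\|$ and $\eta=\rho/8$, and choose
$\psi$ of norm one satisfying \eqref{psi}. Adding the upper bounds in
\eqref{pinch} for $z$ and $-z$ gives
\[
\psi(d)\le\Delta(h,z)\le32\|z\|^2/\rho.
\]
Since $\|y\pm h\|\le2\rho$, we have
$\|G(y\pm h)\|\le128\rho^2=\rho/8$ by \eqref{quad}. So \eqref{psi}
yields $\psi(h)\ge\|h\|-\rho/8$, and
$\psi(w)\ge\|h\|-\rho/4\ge\rho/2$. Thus $\|d\|\le2\psi(d)$, and
\eqref{second} follows.

\emph{Step 3.} Put $\sigma=2^{-20}$, and let $y$ and $y+z$ be distinct
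points of $\Ball(0,\sigma)$. Choose $n\ge1$ with
$2\sigma\le2^n\|z\|<4\sigma$, and set
\[
d_j=2^{-j}\bigl(G(y+2^jz)-G(y)\bigr)\qquad(0\le j\le n).
\]
For $j<n$, \eqref{second} at the point $y+2^jz$ with increment $2^jz$
gives $\|d_{j+1}-d_j\|\le2^{j-1}K\|z\|^2$. By \eqref{quad},
\[
\|d_n\|\le2^{-n}\cdot32(25\sigma^2+\sigma^2)\le416\sigma\|z\|.
\]
Consequently
\[
\|G(y+z)-G(y)\|=\|d_0\|\le(2K+416)\sigma\|z\|\le\tfrac12\|z\|.
\]

By the contraction principle $T=\mathrm{id}+G$ maps $\Ball(0,\sigma)$
onto an open set. By Mankiewicz's theorem $T$ is affine on this ball.
It is the identity on the non-empty open set $V\cap\Ball(0,\sigma)$,
hence on the whole ball. Therefore $0\in V$.
\end{proof}

\section{Linear left inverses of isometries}\label{left}
Let $T$ be an isometry from an open subgroup $\mfA$ of $A^{-1}$ into a
Banach space $Y$. Since $0\in\overline{\mfA}$ and $Y$ is complete, the
limit
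\[
u_0=\lim_{\mfA\ni a\to0}T(a)
\]
exists. We denote by $Y_T$ the closed span of $T(\mfA)-u_0$. If
$-e_A\in\mfA$, we put
\[
\kappa(\mfA)=\sup_{0\ne x\in A}\frac{\|x\|}{|x|_{\mfA}}.
\]

\begin{theorem}\label{main}
Let $A$ be a unital Banach algebra and $\mfA$ an open subgroup of
$A^{-1}$. If $A$ is real, suppose that $-e_A\in\mfA$. Then for every
isometry $T$ from $\mfA$ into a Banach space $Y$ there is a unique
bounded real-linear map $F$ from $Y_T$ onto $A$ such that
\[
F(T(a)-u_0)=a\qquad(a\in\mfA).
\]
It satisfies $|F(y)|_{\mfA}\le\|y\|$ for all $y\in Y_T$, and
\[
\|F\|\le\kappa(\mfA)\le2.
\]
Conversely, for every non-zero $x\in A$ there is an isometry from
$\mfA$ into the invertible group of a commutative $C^*$-algebra for
which $\|F\|\ge\|x\|/|x|_{\mfA}$. Thus $\kappa(\mfA)$ is exactly the
supremum of $\|F\|$ over all isometries defined on $\mfA$.
\end{theorem}
\begin{proof}
The set $\mfA$ is a double cone containing $\Ball(e_A,1)$. So
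$\kappa(\mfA)\le2$ by Lemma \ref{semi}(2); in particular
$|\cdot|_{\mfA}$ is an equivalent norm on $A$.

Let $a_1,\dots,a_m\in\mfA$ and $t_1,\dots,t_m\in\R$. Adjoin a point
$a_0\in\mfA$ with the coefficient $t_0=-\sum_{j=1}^mt_j$, apply Lemma
\ref{fig}, and let $a_0\to0$. We obtain
\[
\Bigl|\sum_{j=1}^mt_ja_j\Bigr|_{\mfA}
\le\Bigl\|\sum_{j=1}^mt_j(T(a_j)-u_0)\Bigr\|.
\]
Hence $\sum t_j(T(a_j)-u_0)\mapsto\sum t_ja_j$ is well defined and
linear. It extends to a bounded linear map $F:Y_T\to A$ with
$|F(y)|_{\mfA}\le\|y\|$, and so $\|F\|\le\kappa(\mfA)$. The map $F$ is
surjective because $\mfA$ spans $A$, and it is unique by the definition
of $Y_T$.

For the converse let $x\ne0$ and $h=2\|x\|e_A$, so that
$\pm h+x\in\mfA$. Take the isometry of Lemma \ref{four} and add to it
the constant function $i$. This gives an isometry $T$ into the
invertible group of the complex algebra
$\ell^\infty(\mfA\times\mfA)$. The vector
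\[
y=T(h+x)-T(h)+T(-h+x)-T(-h)
\]
belongs to $Y_T$ and satisfies $\|y\|\le2|x|_{\mfA}$ and $F(y)=2x$.
\end{proof}

The constant $2$ cannot be lowered, even for the full invertible group
of a semisimple commutative complex algebra.

\begin{example}\label{wiener}
Let $1\le c\le2$. Let $A$ be the algebra of complex power series
$a=\sum_{n\ge0}a_nz^n$ with $\|a\|_1=\sum|a_n|<\infty$, under the norm
\[
\|a\|=\max\{\|a\|_1,\ c|a_1|\}.
\]
The unit has norm one. To check submultiplicativity, let
$\|a\|,\|b\|\le1$, and put $s=|a_1|$ and $t=|b_1|$. Then $\|ab\|_1\le1$
and
\[
|(ab)_1|\le(1-s)t+s(1-t).
\]
The right side is affine in each variable, so its maximum on
$[0,1/c]^2$ is attained at a corner. The values there are $0$, $1/c$
and $(2/c)(1-1/c)\le1/c$. Hence $\|ab\|\le1$.

If $|a_1|>\sum_{n\ne1}|a_n|$, then $a$ has a zero in the unit disc by
Rouch\'e's theorem. So every $a\in\mfA=A^{-1}$ satisfies
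$2|a_1|\le\|a\|_1$, and therefore $\|a\|=\|a\|_1$. Lemma \ref{semi}(1)
gives $|x|_{\mfA}\le\|x\|_1$ for all $x\in A$. On the other hand,
choose a unimodular $\omega$ with $\overline\omega x_0\ge0$. For large
$t>0$ we have $t\omega e_A+x\in\mfA$, so
\[
t+\|x\|_1=\|t\omega e_A+x\|_1=|t\omega e_A+x|_{\mfA}\le t+|x|_{\mfA}.
\]
Thus $|\cdot|_{\mfA}=\|\cdot\|_1$. It follows that $\kappa(\mfA)=c$,
and the supremum is attained at $x=z$. By Theorem \ref{main} there is
an isometry on $A^{-1}$ with $\|F\|=c$.
\end{example}

The hypothesis $-e_A\in\mfA$ is needed for real algebras.

\begin{example}\label{quadrant}
Let $A=\R^2$ with the pointwise product and the maximum norm, and let
$\mfA=(0,\infty)^2$. Define
$T:\mfA\to\R\oplus_\infty\ell^\infty((0,\infty))$ by
\[
T(s,t)=\bigl(t,\ (\max\{s,|t-r|\}-r)_{r>0}\bigr).
\]
Every coordinate is $1$-Lipschitz. If $|t'-t|\ge|s'-s|$, the first
coordinate realizes the distance between $(s,t)$ and $(s',t')$. If
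$s'-s\ge|t'-t|$, the coordinate $r=t$ does. So $T$ is an isometry. The
vectors $T(2,4k)-T(1,4k)$, $k\ge1$, have norm one and are supported by
the disjoint sets $\{r:|r-4k|<2\}$. The sum of the first $N$ of them
has norm one, and a linear left inverse of $T$ up to translation must
send it to $(N,0)$. So no such left inverse is bounded.
\end{example}

For several familiar algebras the constant of Figiel's theorem is
retained.

\begin{cor}\label{one}
Let $A$ be a unital complex Banach algebra and $\mfA$ an open subgroup
of $A^{-1}$. If $\mfA$ is dense in $A$, or if $A$ is a uniform algebra
or a $C^*$-algebra, then $\kappa(\mfA)=1$.
\end{cor}
\begin{proof}
The dense case follows by continuity. In the other cases let $x\ne0$.
It suffices to find $u\in A_e^{-1}$ of norm one with
$\|tu+x\|=t+\|x\|$ for all $t>0$. Indeed, for large $t$ we then have
$t+\|x\|=|tu+x|_{\mfA}\le t+|x|_{\mfA}$.

In a uniform algebra a suitable unimodular constant serves as $u$. In a
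$C^*$-algebra choose an irreducible representation $\pi$ and a unit
vector $\xi$ with $\|\pi(x)\xi\|=\|x\|$. By Kadison's transitivity
theorem \cite[Theorem 5.4.5]{kr}, the vector $\xi$ can be carried to
any unit vector by an operator $\pi(\exp(ib))$ with $b=b^*\in A$. Take
$u=\exp(ib)$ with $\pi(u)\xi=\pi(x)\xi/\|x\|$.
\end{proof}

Godefroy and Kalton \cite{gk} combined Figiel's theorem with a lifting
theorem for Lipschitz-free spaces to linearize isometric embeddings of
separable Banach spaces. Their argument now applies to groups of
invertible elements. Let $K$ be a closed ball centred at $0$ in a
separable Banach space $X$, and let $\delta:K\to\mathcal F(K)$ be the
canonical embedding into the Lipschitz-free space. Every Lipschitz map
$j$ from $K$ into a Banach space with $j(0)=0$ can be written as
$\bar\jmath\circ\delta$ for a unique bounded linear map $\bar\jmath$,
whose norm is the Lipschitz constant of $j$. Let
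$\beta:\mathcal F(K)\to X$ correspond to the inclusion. The local form
\cite[Lemma 2.1]{dl} of the lifting theorem states that there is a
linear isometry $S:X\to\mathcal F(K)$ with $\beta S=\mathrm{id}_X$.

\begin{cor}\label{embed}
In Theorem \ref{main} suppose that $A$ is separable. Then there is a
real-linear map $L:A\to Y_T$ with $FL=\mathrm{id}_A$ and
\[
\tfrac12\|x\|\le|x|_{\mfA}\le\|L(x)\|\le\|x\|\qquad(x\in A).
\]
In particular, a Banach space which contains an isometric copy of
$\mfA$ has a subspace real-linearly isomorphic to $A$. In the cases of
Corollary \ref{one} it has a subspace real-linearly isometric to $A$.
\end{cor}
\begin{proof}
Let $K=\{x\in A:\|x\|\le1/2\}$ and $j(x)=T(e_A+x)-T(e_A)\in Y_T$. Then
$\|\bar\jmath\|=1$, and $F\bar\jmath=\beta$ because $F(j(x))=x$. Put
$L=\bar\jmath S$. Then $\|L\|\le1$ and $FL=\mathrm{id}_A$, so
$|x|_{\mfA}=|FL(x)|_{\mfA}\le\|L(x)\|$.
\end{proof}

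We do not claim that the constant $\frac12$ in this corollary is
optimal.

\section{Linear extensions of isometries}\label{lin}
In this section $\mfA$ need not contain $-e_A$. By Example
\ref{quadrant} left inverses are then unavailable, and we use Lemma
\ref{cont} instead. An isometry of a disconnected open set onto itself
need not be affine \cite[Example 2.3]{h}. We pass from one component to
another along the direction of an extreme point.

\begin{theorem}\label{mank}
Let $X$ and $Y$ be Banach spaces and $D$ an open subset of $X$. Suppose
that one of the following holds.
\begin{enumerate}
\item $D$ is connected.
\item There are an extreme point $e$ of the closed unit ball of $X$ and
a component $U$ of $D$ such that $U+\R e$ meets every component of $D$.
\end{enumerate}
Then every isometry $T:D\to Y$ with somewhere dense range extends to an
affine isometry from $X$ onto $Y$.
\end{theorem}
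\begin{proof}
There are $a\in D$ and $r>0$ with $\Ball(a,r)\subset D$ and
$\Ball(T(a),r)\subset\overline{T(D)}$. Let $y\in\Ball(T(a),r)$, and
choose $a_n\in D$ with $T(a_n)\to y$. Then $(a_n)$ is a Cauchy
sequence, and its limit $b$ satisfies $\|b-a\|=\|y-T(a)\|<r$. So
$b\in D$ and $T(b)=y$. Thus $T$ maps $\Ball(a,r)$ onto $\Ball(T(a),r)$.
By Mankiewicz's theorem it agrees there with an affine isometry from
$X$ onto $Y$. Composing with the inverse of that isometry, we may
assume that $Y=X$ and that the interior $V$ of the set of fixed points
of $T$ is non-empty. By Lemma \ref{cont}, $V$ is a union of components
of $D$. This settles case (1).

In case (2) we show that
\begin{equation}\label{link}
D\cap(V+\R e)\subset V.
\end{equation}
The left side is open, so it suffices to show that its points are
fixed. Let $y\in D$ and $y-te\in V$ with $t\ne0$. Put $d=T(y)-y$, and
consider the convex function $g(s)=\|te+sd\|$. For small $|s|$ the
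point $v=y-te-sd$ is fixed, so
\[
g(s+1)=\|T(y)-v\|=\|y-v\|=g(s).
\]
In particular $g(1)=g(0)=|t|$, so $g\le|t|$ on $[0,1]$. For small
$\varepsilon>0$ we obtain $g(\varepsilon)\le|t|$ and
$g(-\varepsilon)=g(1-\varepsilon)\le|t|$. Since $e$ is an extreme
point, $d=0$. This proves \eqref{link}.

The set $V$ contains a component of $D$, and so it meets $U+\R e$. By
\eqref{link} it meets $U$, and hence contains $U$. By \eqref{link}
again it meets every component of $D$. Therefore $V=D$.
\end{proof}

\begin{theorem}\label{shell}
Let $A$ be a real or complex unital Banach algebra, $\mfA$ an open
subgroup of $A^{-1}$, and $0\le r<R\le\infty$. Suppose that $T$ is an
isometry from
\[
D=\{a\in\mfA:r<\|a\|<R\}
\]
into a Banach space $Y$ and that $T(D)$ is somewhere dense. Then there
are a real-linear isometry $L$ from $A$ onto $Y$ and $u_0\in Y$ such
that $T(a)=L(a)+u_0$ for every $a\in D$.
\end{theorem}
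\begin{proof}
We verify condition (2) of Theorem \ref{mank}. The unit is an extreme
point of the closed unit ball; we recall the classical argument, which
goes back to Kakutani. Let $\|e_A\pm d\|\le1$, and let $f$ be an
extreme point of the dual ball. The functionals
$x\mapsto f((e_A\pm d)x)$ lie in the dual ball and have mean $f$. So
both equal $f$, and $f(d)=0$. The Krein--Milman theorem gives $d=0$.

For $a\in\mfA$ the open set $D\cap aA_e^{-1}$ is connected, being the
image of $aA_e^{-1}\times(r,R)$ under $(b,t)\mapsto tb/\|b\|$. These
sets are therefore the components of $D$. Put $U=D\cap A_e^{-1}$, and
fix $a\in\mfA$ and $\rho\in(r,R)$. We show that $U+\R e_A$ meets
$D\cap aA_e^{-1}$.

Suppose first that $e_A-ta$ is invertible for all $t>0$. Then the
segment from $e_A$ to $-a$ lies in $A^{-1}$, so $-a\in A_e^{-1}$. Hence
$-\rho e_A\in D\cap aA_e^{-1}$, while $\rho e_A\in U$.

Otherwise let $t_0$ be the least $t>0$ for which $e_A-ta$ is not
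invertible. For $0<t<t_0$ put $g_t=(e_A-ta)^{-1}\in A_e^{-1}$. Then
\[
g_t-e_A=a(tg_t)\in aA_e^{-1}.
\]
Since $e_A-t_0a$ is not invertible, $\|g_t\|\to\infty$ as $t$ increases
to $t_0$. Thus $s_t=\rho/\|g_t\|$ tends to $0$. We have $s_tg_t\in U$,
and $s_tg_t-s_te_A\in D\cap aA_e^{-1}$ when $t$ is close to $t_0$.
\end{proof}

The choice $r=0$, $R=\infty$ gives $D=\mfA$. Our method needs an open
domain, and it does not treat the limiting case of the elements of norm
exactly one. For complex algebras the following is Hatori's theorem.

\begin{cor}\label{real}
Let $A$ and $B$ be real or complex unital Banach algebras, and let $T$
be an isometry from an open subgroup $\mfA$ of $A^{-1}$ onto an open
subgroup $\mfB$ of $B^{-1}$. Then $T=L+u_0$ on $\mfA$, where $L$ is a
real-linear isometry from $A$ onto $B$ and $u_0\in\rad(B)$.
\end{cor}
\begin{proof}
Theorem \ref{shell} provides $L$ and $u_0$. Both $\mfB$ and
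$\mfB-u_0=L(\mfA)$ are mapped onto themselves by multiplication by $2$,
so $\mfB-2u_0=\mfB-u_0$. Hence $u_0$ belongs to the additive group
\[
J=\{u\in B:\mfB+u=\mfB\}.
\]
This group is invariant under left and right multiplication by elements
of $\mfB$. Since $B=\mfB-\mfB$, it is an ideal. As
$e_B+J\subset B^{-1}$, we conclude that $J\subset\rad(B)$.
\end{proof}

Now let $M$ be a unital complex Jordan--Banach algebra with
$\|e_M\|=1$, and let $\mathfrak M$ be a union of components of its set
of invertible elements with $e_M\in\mathfrak M$. The sets considered by
Peralta \cite{p} are of this form. The set $\mathfrak M$ is a double
cone containing $\Ball(e_M,1)$, and nothing more was used in the proof
of Theorem \ref{main}. So that theorem holds for $\mathfrak M$.
Condition (2) of Theorem \ref{mank} also holds for $D=\mathfrak M$.
Indeed, the proof that the unit is extreme did not use associativity,
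and $a+te_M$ lies in the principal component when $t>\|a\|$. Thus the
linear extension in \cite{p} exists for every isometry from
$\mathfrak M$ onto a somewhere dense subset of a Banach space.

\section{Isometric homomorphisms of metrizable groups}\label{hom}
For complex algebras, an isometric isomorphism between open subgroups
of the invertible groups extends to a real-algebra isomorphism
\cite[Corollary 4.1]{h}. Without surjectivity the first algebra is
still a quotient of a closed real subalgebra of the second.

\begin{cor}
Let $A$ and $B$ be real or complex unital Banach algebras, $\mfA$ an
open subgroup of $A^{-1}$, and $T:\mfA\to B^{-1}$ an isometric group
homomorphism.
\begin{enumerate}
\item If $-e_A\in\mfA$, then $Y_T$ is a closed real subalgebra of $B$,
and $F$ is a real-algebra homomorphism from $Y_T$ onto $A$ of norm at
most $2$.
\item If $T(\mfA)$ is somewhere dense in $B$, then $T$ extends to an
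isometric real-algebra isomorphism from $A$ onto $B$.
\end{enumerate}
\end{cor}
\begin{proof}
Letting one or both variables tend to $0$ in $T(ab)=T(a)T(b)$, we get
$T(a)u_0=u_0T(a)=u_0^2=u_0$. Hence $T_0=T-u_0$ satisfies
\[
T_0(a)T_0(b)=T_0(ab)\qquad(a,b\in\mfA).
\]
So the closed span $Y_T$ of $T_0(\mfA)$ is a real subalgebra. In case
(1), the map $F$ of Theorem \ref{main} is multiplicative on
$T_0(\mfA)$. By bilinearity and continuity it is multiplicative on
$Y_T$.

In case (2), $T_0$ extends to a real-linear isometry $L$ from $A$ onto
$B$ by Theorem \ref{shell}. Since $\mfA$ spans $A$, the map $L$ is
multiplicative. Being surjective, it is unital. Therefore
$u_0=T(e_A)-L(e_A)=0$, and $L$ extends $T$.
\end{proof}

\end{document}
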